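\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\U}{\mathcal U}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\CSP}{\mathrm{CSP}}

\title{Condorcet Cycles Make Four-Ranking Ulam Aggregation\\ Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Ulam median} problem asks for a ranking whose total Ulam distance to some given rankings is as small as possible. Azgor, Chakraborty, Cuong, Das, Habib, and Nguyen recently proved that, already for four rankings, it is $\mathrm{NP}$-hard to approximate within any factor below $35/34$. We give a short proof of their theorem, with the slightly larger constant $101/98$.

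We reduce from \textsc{1-in-3-SAT}. Three of the rankings each compare two literals of a clause, and the three comparisons form a cycle exactly when the clause is violated. A single counting argument then determines the optimum. It requires no normal form for medians, no majority decoding, and no table of subsequence lengths. The only outside result used is H{\aa}stad's theorem on linear equations.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{rank aggregation}, several orderings of the same items have to be summarized by one ordering~\cite{DKNS01}. Given a distance between orderings, the \emph{median} objective minimizes the total distance to the inputs, and the \emph{center} objective minimizes the largest one. We consider the \emph{Ulam distance}, which counts how many items must be taken out and reinserted to turn one ordering into another.

Chakraborty, Das, and Krauthgamer~\cite{CDK21} showed how to find an Ulam median of three permutations in polynomial time. Fischer, Goldenberg, Habib, and Karthik~\cite{FGHK25} proved the problem $\mathrm{NP}$-hard when the number of inputs may grow, and Habib~\cite{Habib26} showed that four inputs suffice. Building on his reduction, Azgor et al.~\cite{ACCDN26} ruled out approximation factors below $51/50$. The paper~\cite{ACCDHN26}, which merges the last two works, raises the threshold to $35/34$ and gives a $5/4$-approximation for four inputs.

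The proof of the $35/34$ bound has several stages. An arbitrary median is first rearranged into a canonical form, which partitions the symbols into two sets. The best score of each partition is computed. The partition is then decoded by majority, and the gain from inconsistent choices is weighed against their loss. Finally, an eight-symbol parity gadget is checked by tabulating increasing subsequences. This raises a natural question.

\begin{center}
\emph{Can the hardness be read directly off the four alignments of an arbitrary median?}
\end{center}

We show that it can, using a gadget whose correctness is Condorcet's paradox.

\subsection{Our results}

\begin{theorem}\label{thm:main}
For every constant $1\le\rho<101/98$, approximating the Ulam median of exactly four permutations within a factor of $\rho$ is $\mathrm{NP}$-hard.
\end{theorem}

Since $101\cdot34=3434>3430=35\cdot98$, this contains the main theorem of~\cite[Theorem~1.1]{ACCDHN26}. The numerical gain is small, and our purpose is the simpler proof. The other three hardness theorems stated in the introduction of~\cite{ACCDHN26} also follow.

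\begin{corollary}\label{cor:additive}
For four permutations of $d$ symbols, approximating the Ulam median within an additive error of $4d/200$ is $\mathrm{NP}$-hard.
\end{corollary}

\begin{corollary}\label{cor:center}
For four permutations of $d$ symbols, it is $\mathrm{NP}$-hard to approximate the Ulam center within any constant factor $1\le\rho<101/98$, or within an additive error of $d/200$.
\end{corollary}

\subsection{Technical overview}

\paragraph{What we borrow.}
The overall layout is Habib's~\cite{Habib26}. Symbols stand for occurrences of literals, and a long anchor block has clause gadgets on its left and a consistency gadget on its right. The intended median puts true symbols on the left and false symbols on the right. The consistency gadget, which swaps the positive and negative occurrences of each variable, is also his. A separating block appears earlier in~\cite{FGHK25}. H{\aa}stad's theorem~\cite{Hastad01} is the starting point in~\cite{ACCDN26,ACCDHN26} as well, and the four sign patterns of Lemma~\ref{lem:source} are used in~\cite{ACCDN26}.

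\paragraph{Clauses as cycles.}
In~\cite{Habib26,ACCDN26,ACCDHN26}, the same two permutations check all the clauses, so the only local obstruction is a pair of symbols that they order differently. We spread each clause over three permutations. On a clause $(x,y,z)$, they make three comparisons whose outcomes are $x\vee y$, $y\vee z$, and $z\vee x$. Three comparisons around a triangle are contradictory precisely when their outcomes are all equal; this is the familiar form of Condorcet's paradox (see, e.g.,~\cite{Kalai02}). So the comparisons can be respected precisely when exactly one of $x,y,z$ is true. The price is that the formula must be tripartite, which a short averaging argument arranges.

\paragraph{Charging in place of normalization.}
We never modify the candidate median. Each symbol is charged for the alignments that omit it. If the median is any good, one anchor symbol is uncharged, and this alone forces a charge of at least two on every literal symbol. The symbols to its right with charge exactly two never contradict one another, so they define an assignment outright. Each clause violated by that assignment contains a cycle, and hence a symbol charged a third time.

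\section{Preliminaries}\label{sec:prelim}

\paragraph{Permutations and Ulam distance.}
A permutation of an alphabet is a string containing each symbol once. For permutations $\sigma,\pi$ of the same $d$ symbols, $\LCS(\sigma,\pi)$ is the maximum length of a common subsequence, and the Ulam distance is $\U(\sigma,\pi):=d-\LCS(\sigma,\pi)$.

\paragraph{Ulam median and center.}
For a list $\Pi=(\pi_1,\dots,\pi_4)$ of permutations of one alphabet, put $\cost_\Pi(\sigma):=\sum_i\U(\sigma,\pi_i)$. The two optima, taken over all permutations $\sigma$ of that alphabet, are
\[
\OPT_\med(\Pi):=\min_\sigma\cost_\Pi(\sigma),
\qquad
\OPT_\ctr(\Pi):=\min_\sigma\max_i\U(\sigma,\pi_i).
\]

\paragraph{Tripartite \textsc{1-in-3-SAT}.}
A \emph{tripartite formula} $\varphi$ has variables $V_1\sqcup V_2\sqcup V_3$ and a list of clauses $C_1,\dots,C_m$. We say that the variables in $V_i$ have \emph{color} $i$. A clause is a triple $(x,y,z)$ of literals whose variables have colors $1,2,3$, in this order. It is \emph{satisfied} when exactly one of these literals is true. We write $\Val_\varphi(f)$ for the number of clauses satisfied by an assignment $f$, and $\OPT_\CSP(\varphi)$ for its maximum.

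\paragraph{\textsc{Max-E3-Lin-2}.}
We rely on the following theorem, in the same form as~\cite{ACCDHN26}.

\begin{theorem}[{H{\aa}stad~\cite[Theorem~5.4]{Hastad01}}]\label{thm:hastad}
Fix $0<\delta<1/4$. Given $n$ linear equations over $\mathbb F_2$, each in three distinct variables, it is $\mathrm{NP}$-hard to tell whether some assignment satisfies at least $(1-\delta)n$ of them or every assignment satisfies at most $(1/2+\delta)n$ of them.
\end{theorem}

\section{The \textsc{1-in-3-SAT} Reduction}\label{sec:reduction}

Let $\varphi$ be a tripartite formula with $m$ clauses. For each clause $C_j=(x,y,z)$, create six new symbols
\[
x_j,\ \bar x_j,\ y_j,\ \bar y_j,\ z_j,\ \bar z_j,
\qquad\text{labeled}\qquad
x,\ \neg x,\ y,\ \neg y,\ z,\ \neg z.
\]
We call these $6m$ symbols the \emph{literal symbols}. Each inherits the color of its variable and, under an assignment, the truth value of its label. Thus a clause always has one true and one false symbol of each color.

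\paragraph{Clause gadget.}
Define
\[
G_j^1:=y_j\,\bar z_j\,\bar y_j\,z_j,
\qquad
G_j^2:=z_j\,\bar x_j\,\bar z_j\,x_j,
\qquad
G_j^3:=x_j\,\bar y_j\,\bar x_j\,y_j.
\]
The string $G_j^i$ omits color $i$, so it contains two of the three true symbols of $C_j$. An ordering of the three true symbols \emph{agrees} with $G_j^i$ if it puts those two in the same order as $G_j^i$ does.

\begin{lemma}[Condorcet gadget]\label{lem:gadget}
Fix an assignment and a clause $C_j$. Some ordering of the true symbols of $C_j$ agrees with both $G_j^1$ and $G_j^2$. Some ordering agrees with all of $G_j^1,G_j^2,G_j^3$ if and only if $C_j$ is satisfied.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the true symbols of colors $1,2,3$. In $G_j^3$, the only case of color $2$ preceding color $1$ is $\bar y_j$ preceding $\bar x_j$. Hence $a$ precedes $b$ in $G_j^3$ if and only if $x\vee y$ holds. In the same way, $b$ precedes $c$ in $G_j^1$ if and only if $y\vee z$, and $c$ precedes $a$ in $G_j^2$ if and only if $z\vee x$.

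Any two of these comparisons extend to an ordering. All three do unless they form a cycle, that is, unless the three disjunctions have the same value. The disjunctions are all false when none of $x,y,z$ is true, all true when at least two are, and mixed when exactly one is.
\end{proof}

\paragraph{Variable-consistency gadget.}
For a variable $v$, let $B_v^+$ and $B_v^-$ be fixed strings listing the symbols labeled $v$ and $\neg v$, respectively. Using one fixed order of $V_i$, let $\alpha_i$ be the concatenation of the strings $B_v^+B_v^-$ over $v\in V_i$, and let $\alpha_i'$ be the concatenation of the strings $B_v^-B_v^+$.

\paragraph{Adding an anchor block.}
Let $W$ be a string of $M:=13m$ new \emph{anchor symbols}. The instance $\Pi_\varphi$ consists of
\[
\begin{array}{rcrcl}
\pi_1&:=&G_1^1\,G_2^1\cdots G_m^1&W&\alpha_1,\\[3pt]
\pi_2&:=&G_1^2\,G_2^2\cdots G_m^2&W&\alpha_2,\\[3pt]
\pi_3&:=&G_1^3\,G_2^3\cdots G_m^3&W&\alpha_3,\\[3pt]
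\pi_4&:=&&W&\alpha_1'\,\alpha_2'\,\alpha_3'.
\end{array}
\]
These are permutations of the same $6m+M$ symbols, and they can be built in polynomial time. \emph{A literal symbol of color $i$ comes after $W$ in $\pi_i$ and $\pi_4$, and before $W$ in the other two inputs.}

\begin{theorem}\label{thm:exact}
$\OPT_\med(\Pi_\varphi)=13m-\OPT_\CSP(\varphi)$.
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Let $f$ be an optimal assignment, violating $u=m-\OPT_\CSP(\varphi)$ clauses. By Lemma~\ref{lem:gadget}, the true symbols of $C_j$ have an ordering $T_j$ that agrees with $G_j^1$ and $G_j^2$, and also with $G_j^3$ if $C_j$ is satisfied. Let $F$ list the $3m$ false symbols in the order of $\pi_4$, and set
\[
\sigma:=T_1T_2\cdots T_m\,W\,F.
\]
Then $WF$ is a common subsequence of $\sigma$ and $\pi_4$, of length $M+3m$.

For $i\in\{1,2,3\}$, consider the $2m$ true symbols not of color $i$, the anchor symbols, and the $m$ false symbols of color $i$. The false symbols of a variable $v$ form just one of the blocks $B_v^+,B_v^-$, so $\alpha_i$ and $\alpha_i'$ order the false symbols identically. These $M+3m$ symbols therefore have the same order in $\sigma$ and $\pi_i$, except that for $i=3$ we delete one true symbol from each violated clause. The four distances are thus at most $3m$, $3m$, $3m+u$, and $3m$. Their sum is $12m+u=13m-\OPT_\CSP(\varphi)$.

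\medskip\noindent
\emph{Lower bound.}
Let $\sigma$ be any permutation. Since $M\ge13m-\OPT_\CSP(\varphi)$, we may assume that $\cost_{\Pi_\varphi}(\sigma)<M$. For each $i$, let $K_i$ be the set of symbols in one longest common subsequence of $\sigma$ and $\pi_i$, so that $\sigma$ and $\pi_i$ order $K_i$ identically. Charge every symbol one unit for each $K_i$ that omits it. The charges add up to $\cost_{\Pi_\varphi}(\sigma)<M$, so some anchor symbol $w$ belongs to all four sets $K_i$.

A symbol can now belong to $K_i$ only if it lies on the same side of $w$ in $\sigma$ as in $\pi_i$. A literal symbol precedes $w$ in two inputs and follows it in the other two, so it is charged at least twice. Call it \emph{tight} if it is charged exactly twice. A tight symbol belongs to $K_i$ for both inputs $\pi_i$ that place it on the same side of $w$ as $\sigma$ does.

Consider the tight symbols that follow $w$ in $\sigma$. No two of them have labels $v$ and $\neg v$. Indeed, if $v\in V_i$, both would lie in $K_i\cap K_4$, whereas $\pi_i$ and $\pi_4$ order them oppositely. Hence some assignment $f$ makes all these symbols false.

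Suppose that the three symbols of $C_j$ that are true under $f$ are all tight. By the choice of $f$, they precede $w$ in $\sigma$. For each $i\in\{1,2,3\}$, the two of them that occur in $G_j^i$ then lie in $K_i$, so their order in $\sigma$ agrees with $G_j^i$. By Lemma~\ref{lem:gadget}, $f$ satisfies $C_j$. Consequently, every clause violated by $f$ has a symbol that is charged at least three times, and
\[
\cost_{\Pi_\varphi}(\sigma)\ \ge\ 2\cdot6m+\bigl(m-\Val_\varphi(f)\bigr)\ \ge\ 13m-\OPT_\CSP(\varphi).\qedhere
\]
\end{proof}

\section{Hardness of Approximation for Ulam Median}\label{sec:median}

It remains to supply a gap for tripartite formulas. The next lemma is a routine consequence of H{\aa}stad's theorem, and we claim no novelty for it. Multipartite hardness results of much greater generality appear in~\cite{Chan16}.

\begin{lemma}\label{lem:source}
Fix $0<\eta<3/16$. For tripartite formulas $\varphi$ with $m$ clauses, it is $\mathrm{NP}$-hard to distinguish $\OPT_\CSP(\varphi)\ge(3/4-\eta)m$ from $\OPT_\CSP(\varphi)\le(3/8+\eta)m$.
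\end{lemma}

\begin{proof}
Take $n$ equations from Theorem~\ref{thm:hastad} with $\delta:=\eta/4$. Color the variables with three colors so that $r\ge2n/9$ equations are \emph{rainbow}, meaning that they contain all three colors. A random coloring achieves this in expectation, and the method of conditional expectations finds such a coloring in polynomial time.

Write each rainbow equation as $x\oplus y\oplus z=1$ for literals $x,y,z$ of colors $1,2,3$, and put into $\varphi$ the four clauses
\[
(x,y,z),\qquad(x,\neg y,\neg z),\qquad(\neg x,y,\neg z),\qquad(\neg x,\neg y,z).
\]
If the equation holds, these evaluate to the four triples of odd weight, so three clauses are satisfied. Otherwise they evaluate to the triples of even weight, and none is. Hence $m=4r$ and $\OPT_\CSP(\varphi)=3t$, where $t$ is the largest number of rainbow equations that can hold simultaneously.

In the first case of Theorem~\ref{thm:hastad}, $t\ge r-\delta n$. In the second case, take an assignment that satisfies $t$ rainbow equations, and flip it on a uniformly random even-sized set of color classes. Rainbow equations are unaffected. In any other equation, exactly one color occurs an odd number of times, and that color is flipped with probability $1/2$. So the equation holds with probability $1/2$. Therefore $t+(n-r)/2\le(1/2+\delta)n$, that is, $t\le r/2+\delta n$. The lemma follows because $3\delta n\le27\delta m/8\le\eta m$.
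\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:exact} and Lemma~\ref{lem:source}, it is $\mathrm{NP}$-hard to distinguish
\begin{equation}\label{eq:gap}
\OPT_\med(\Pi_\varphi)\le\Bigl(\frac{98}{8}+\eta\Bigr)m
\qquad\text{from}\qquad
\OPT_\med(\Pi_\varphi)\ge\Bigl(\frac{101}{8}-\eta\Bigr)m.
\end{equation}
For small enough $\eta$, the ratio of the two thresholds exceeds $\rho$. The cost of a $\rho$-approximate median then reveals which case holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
The proof of Theorem~\ref{thm:exact} uses only that $M\ge13m-\OPT_\CSP(\varphi)$. A random assignment satisfies $3m/8$ clauses in expectation, so we may shorten the anchor block to $M=\lceil101m/8\rceil$. Then $d\le149m/8+1$, and the permitted error is at most $149m/400+1/50$. For $\eta=1/1600$, the gap in~\eqref{eq:gap} is $149m/400+m/800$. This exceeds the error once $m>16$, which we can ensure by repeating every clause equally often.
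\end{proof}

\section{Hardness of Approximation for Ulam Center}\label{sec:center}

We use the cyclic construction of Biedl, Brandenburg, and Deng~\cite{BBD09}, which was applied to the Ulam metric in~\cite{CGJ21,ACCDHN26}.

\begin{proof}[Proof of Corollary~\ref{cor:center}]
Let $\Pi=(\pi_1,\dots,\pi_4)$ be a median instance on $d$ symbols. Take four disjoint copies of its alphabet, and write $\pi^{(i)}$ for the $i$th copy of a permutation $\pi$. With subscripts read modulo $4$, let $\Pi'$ consist of
\[
\sigma_j:=\pi_{j+1}^{(1)}\,\pi_{j+2}^{(2)}\,\pi_{j+3}^{(3)}\,\pi_{j+4}^{(4)},
\qquad j=1,\dots,4.
\]
For any $\sigma$, the permutation $\sigma^{(1)}\sigma^{(2)}\sigma^{(3)}\sigma^{(4)}$ is within distance $\cost_\Pi(\sigma)$ of every $\sigma_j$. Conversely, let $\tau$ be a candidate center, and let $\tau_i$ be the order it induces on the $i$th copy. Restricting a common subsequence to each copy gives $\U(\tau,\sigma_j)\ge\sum_i\U(\tau_i,\pi_{j+i})$. Averaging over $j$, we get
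\[
\max_j\U(\tau,\sigma_j)\ \ge\ \frac14\sum_i\cost_\Pi(\tau_i)\ \ge\ \OPT_\med(\Pi).
\]
Thus $\OPT_\ctr(\Pi')=\OPT_\med(\Pi)$, and $\Pi'$ has $4d$ symbols. Both gaps from Section~\ref{sec:median} therefore carry over.
\end{proof}

\section{Conclusion}

The inapproximability of Ulam median on four rankings follows from one Condorcet cycle per violated clause and a count of unaligned symbols. Our argument is tailored to one predicate and does not replace the general CSP framework of~\cite{ACCDHN26}. The best factor achievable for four rankings, assuming $\mathrm P\ne\mathrm{NP}$, lies between $101/98$ and $5/4$, and determining it remains open.

\paragraph*{AI Disclosure.} The proofs and text of this paper were produced by an AI model.

\end{document}
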